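\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\outball}{\overrightarrow{\mathcal{B}}}
\newcommand{\inball}{\overleftarrow{\mathcal{B}}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\gr}{\mathcal{R}}
\newcommand{\gl}{\mathcal{L}}
\newcommand{\gd}{\mathcal{D}}
\newcommand{\gj}{\mathcal{J}}
\newcommand{\np}{\mathcal{NP}}

\begin{document}

\title[Dehn functions of strongly hyperbolic monoids]{A quadratic isoperimetric inequality for strongly hyperbolic directed graphs and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gray and Kambites that a finitely
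generated, left cancellative, strongly hyperbolic monoid has a finite
presentation with polynomial Dehn function, and so has word problem in $\np$.
The proof rests on one induction, needs only one of the three conditions defining
a thin directed triangle, and lowers the exponent from
$1+\log_{4/3}5\approx 6.6$ to $2$.

We also give a brief derivation of their results that the $\gr$-, $\gl$- and
$\gj$-orders lie in $\np$ when such a monoid has bounded indegree, and that $\gd$
lies in $\np$ when it is cancellative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

One of the first consequences of Gromov's thin triangle condition for a group is
that the group has a finite presentation in which equalities between words admit
short derivations \cite{Gromov87}. For monoids there are several competing notions
of hyperbolicity, and for each of them one may ask how much of this survives. Some
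are language-theoretic, such as that of Duncan and Gilman \cite{Duncan04}. Gray and
Kambites \cite{GK14} introduced a geometric one, \textit{strong hyperbolicity},
which takes account of the direction of the edges in the Cayley graph. Their main
theorem \cite[Theorem~5.6]{GK14} states that a left cancellative, strongly
hyperbolic monoid is finitely presented with Dehn function
$O(n^{1+\log_{4/3}5})$. To prove it they cut an arbitrary geodesic triangle, by a
nested case analysis, into five triangles of at most about three quarters of its
size. They then iterate the subdivision and solve the resulting recurrence.

The geometry of strongly hyperbolic directed graphs has since been developed by
Hamann \cite{Hamann21,Hamann24}, who proved among other things that parallel
quasi-geodesics stay close together. That result assumes a bound on the lengths of
geodesics with both ends in a ball of given radius, which can fail for the monoids
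considered here (see Example~\ref{ex_fan}). We know of no other proof of the theorem
of Gray and Kambites, and of no earlier improvement of its exponent, although they
remark that an improvement should be possible.

Here we prove the theorem (in Section~\ref{sec_dehn} below) with the bound $n^2+n$,
by considering only triangles with a short middle side. From such a triangle we
remove a fan of small cells. What remains is a smaller triangle of the same kind,
\textit{with the roles of the other two sides exchanged}, so induction gives a
filling of linear area. This step (Lemma~\ref{lem_short}) is the new ingredient,
and it replaces both the case analysis and the recurrence.

The remaining steps are familiar, and we include their proofs. Summing linear
fillings over the prefixes of a path is the usual way to bound the Dehn function of
an automatic group \cite[Section~2.3]{Epstein92}. A quadratic bound is likewise
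known for left cancellative automatic monoids with the fellow traveller property
(see the discussion of Question~4 in \cite{NB22}), and a similar decomposition of
paths appears in \cite[Lemma~5.3]{GK14}. The passage from fillings in the Cayley
graph to a presentation is that of \cite[Theorem~3.1]{GK13}.

Finally (in Section~\ref{sec_greens}) we recover the applications to Green's
relations \cite[Theorems~6.2 and~6.6]{GK14}. The cut and paste idea used there is
due to Gray and Kambites, but a count of vertices takes the place of their
subdivision of quadrangles. That section is not needed for the main theorem.

\section{Directed Graphs, Monoids and Thin Triangles}\label{sec_prelim}

We recall the definitions from \cite{GK14}. A directed graph may have loops and
multiple edges, and need not be locally finite. A \textit{path} $p$ is a finite
sequence of consecutive directed edges, and there is an empty path at each vertex.
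We write $|p|$, $\iota p$ and $\tau p$ for the length, start and end of $p$, and
$pq$ for the concatenation of $p$ and $q$ when $\tau p=\iota q$. Two paths are
\textit{parallel}, written $p\parallel q$, if they have the same start and the same
end.

Let $d(x,y)$ be the least length of a path from $x$ to $y$, or $\infty$ if there is
none. A path $p$ is a \textit{geodesic} if $|p|=d(\iota p,\tau p)$. The vertices of
a geodesic are distinct, and its subpaths are geodesics. For a set $S$ of vertices,
put
\begin{align*}
\outball_\delta(S)&=\{y \mid d(x,y)\le\delta \text{ for some } x\in S\},\\
\inball_\delta(S)&=\{y \mid d(y,x)\le\delta \text{ for some } x\in S\}.
\end{align*}
These are the \textit{out-ball} and \textit{in-ball} of radius $\delta$ about $S$.
In such expressions a path stands for its set of vertices.

\begin{definition}
A \textbf{geodesic triangle} is a triple $(p,q,r)$ of geodesics with
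$pq\parallel r$. It is \textbf{$\delta$-thin} if
\begin{align}
p&\subseteq\outball_\delta(r)\cup\inball_\delta(q),\label{eq_p}\\
q&\subseteq\outball_\delta(p)\cup\inball_\delta(r),\label{eq_q}\\
r&\subseteq\outball_\delta(p)\cup\inball_\delta(q).\label{eq_r}
\end{align}
A directed graph in which every geodesic triangle is $\delta$-thin is
\textbf{strongly $\delta$-hyperbolic}.
\end{definition}

These conditions persist when $\delta$ is increased, so \textit{we assume
throughout that $\delta$ is a positive integer}.

The \textit{right Cayley graph} of a monoid $M$ with respect to a finite generating
set $A$ has vertex set $M$, and an edge labelled $a$ from $m$ to $ma$ for each
$m\in M$ and $a\in A$. We call $M$ \textit{strongly $\delta$-hyperbolic} with
respect to $A$ if this graph is strongly $\delta$-hyperbolic, and \textit{strongly
hyperbolic} if this holds for some $A$ and $\delta$. Recall that $M$ is
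\textit{left cancellative} if $mx=my$ always implies $x=y$.

The next example shows a feature, absent for groups, which our argument must allow
for: two short sides of a thin triangle place no bound on the third.

\begin{example}\label{ex_fan}
In $\langle a,b\mid ab=b\rangle$ each element has a unique shortest
representative, of the form $b^ia^j$. Left multiplication by either generator is
injective, so the monoid is left cancellative. In a geodesic triangle $(p,q,r)$,
each vertex either lies on two of the sides, or lies on $p$ and has an edge
labelled $b$ to a vertex of $q$. The monoid is therefore strongly $1$-hyperbolic.
However, $(a^n,b,b)$ labels a geodesic triangle for every $n$.
\end{example}

\section{Areas, Presentations and Dehn Functions}\label{sec_dehn}

In this section we prove the main theorem. We work first in an arbitrary strongly
$\delta$-hyperbolic directed graph, and turn to monoids at the end.

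\begin{definition}[Moves and area]
A \textbf{move} on a path replaces a subpath of length at most $3\delta+1$ by a
parallel path of length at most $3\delta+1$. For parallel paths $p$ and $q$, we
write $\area(p,q)$ for the least number of moves which transform $p$ into $q$, or
$\infty$ if no sequence of moves does so.
\end{definition}

Any sequence of moves can be reversed, and can be performed on a subpath of a
longer path. All of the geometry is contained in the following lemma, whose proof
is illustrated in Figure~\ref{fig_short}.

\begin{lemma}\label{lem_short}
In a strongly $\delta$-hyperbolic directed graph, let $p$ and $r$ be geodesics and
let $q$ be a path of length at most $\delta$ with $pq\parallel r$. Then
\[
\area(pq,r)\le |p|+|r|+1.
\]
\end{lemma}

\begin{proof}
We use induction on $|p|+|r|$. If $p$ is empty then $|r|\le|q|\le\delta$, and one
move suffices.

Otherwise, let $p=e_1\cdots e_n$ have vertices $x_0,\dots,x_n$, and let $z=\tau r$.
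Let $k$ be the largest index less than $n$ such that $x_k\in\outball_\delta(r)$;
there is one, since $x_0$ lies on $r$. Put $p'=e_1\cdots e_k$, and write $r=r'r''$
in such a way that there is a path $s$ of length at most $\delta$ from $\tau r'$ to
$x_k$.

Let $\bar q$ be a geodesic parallel to $q$. For $k<i<n$ we have
$x_i\notin\outball_\delta(r)$, so condition \eqref{eq_p} for the triangle
$(p,\bar q,r)$ gives $x_i\in\inball_\delta(\bar q)$. Hence there is a path $q_i$
from $x_i$ to $z$ of length at most $\delta+|\bar q|\le2\delta$. Put $q_n=q$. We
transform $pq$ into $r$ in three stages:
\[
pq\ \xrightarrow{\ (a)\ }\ p'e_{k+1}q_{k+1}
\ \xrightarrow{\ (b)\ }\ r'se_{k+1}q_{k+1}
\ \xrightarrow{\ (c)\ }\ r'r''=r.
\]
\begin{itemize}
\item[(a)] For $i=n-1,\dots,k+1$ in turn, replace $e_{i+1}q_{i+1}$ by $q_i$. These
paths have length at most $2\delta+1$, so this takes $n-k-1$ moves.
\item[(b)] The paths $r'$ and $p'$ are geodesics with $r's\parallel p'$, where
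$|s|\le\delta$ and $|r'|+|p'|<|r|+|p|$. By the inductive hypothesis for
$(r',s,p')$, we can replace $p'$ by $r's$ in at most $|r'|+k+1$ moves.
\item[(c)] The path $se_{k+1}q_{k+1}$ has length at most $3\delta+1$, and hence so
does the parallel geodesic $r''$. One move replaces the former by the latter.
\end{itemize}
The total number of moves is at most $n+|r'|+1\le|p|+|r|+1$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95,
decoration={markings,mark=at position 0.55 with {\arrow[scale=1.4]{stealth}}},
vertex/.style={circle,draw=black,fill=white,inner sep=0.6mm},
dir/.style={postaction={decorate}}]
\node (X0) [vertex,label={180:{\small $x_0$}}] at (0,0) {};
\node (Y)  [vertex] at (4,0) {};
\node (Z)  [vertex,label={270:{\small $z$}}] at (9,0) {};
\node (Xk) [vertex,label={90:{\small $x_k$}}] at (4,2.5) {};
\node (X1) [vertex,label={90:{\small $x_{k+1}$}}] at (5.5,2.5) {};
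\node (X2) [vertex] at (7,2.5) {};
\node (X3) [vertex,label={90:{\small $x_{n-1}$}}] at (9,2.5) {};
\node (Xn) [vertex,label={90:{\small $x_n$}}] at (10.5,2.5) {};
\draw [dir] (X0) to [out=60,in=180] (Xk);
\draw [dir] (X0)--(Y);
\draw [dir] (Y)--(Z);
\draw [dir] (Y)--(Xk);
\draw [dir] (Xk)--(X1);
\draw [dir] (X1)--(X2);
\draw [densely dotted] (X2)--(X3);
\draw [dir] (X3)--(Xn);
\draw [dir] (X1)--(Z);
\draw [dir] (X2)--(Z);
\draw [dir] (X3)--(Z);
\draw [dir] (Xn)--(Z);
\node at (1.2,2.05) {$p'$};
\node at (2,-0.35) {$r'$};
\node at (6.5,-0.35) {$r''$};
\node at (3.7,1.25) {$s$};
\node at (6.8,1.05) {$q_{k+1}$};
\node at (10.1,1.2) {$q$};
\node at (8.3,1.85) {(a)};
\node at (2.4,1) {(b)};
\node at (5.2,1) {(c)};
\end{tikzpicture}
\end{center}
\caption{Proof of Lemma~\ref{lem_short}. The short side $q$ runs from $p$ to $r$,
while the new short side $s$ runs from $r$ to $p$.}\label{fig_short}
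\end{figure}

We can now straighten an arbitrary path, one edge at a time.

\begin{theorem}\label{thm_graph}
In a strongly $\delta$-hyperbolic directed graph, any parallel paths $p$ and $q$
with $|p|+|q|\le n$ satisfy $\area(p,q)\le n^2+n$.
\end{theorem}

\begin{proof}
Let $g$ be a geodesic parallel to $p$ and $q$, and write $p=e_1\cdots e_m$. Choose
geodesics $g_i\parallel e_1\cdots e_i$, with $g_0$ empty and $g_m=g$. Since
$|g_i|\le i$, Lemma~\ref{lem_short} gives $\area(g_{i-1}e_i,g_i)\le 2i$. Replacing
$g_{i-1}e_i$ by $g_i$ for $i=1,\dots,m$ therefore transforms $p$ into $g$ in at
most $|p|^2+|p|$ moves. The same applies to $q$, so
\[
\area(p,q)\le |p|^2+|p|+|q|^2+|q|\le n^2+n.\qedhere
\]
\end{proof}

The \textit{Dehn function} of a finite monoid presentation $\langle A\mid R\rangle$
sends $n$ to the least $N$ with the following property: whenever $u,v\in A^*$
represent the same element and $|u|+|v|\le n$, at most $N$ applications of
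relations from $R$ transform $u$ into $v$. Having a quadratic upper bound is
independent of the choice of finite presentation \cite{MadlenerOtto85}. The main
theorem now follows by reading the labels of paths.

\begin{theorem}\label{thm_main}
Let $M$ be a left cancellative monoid which is strongly $\delta$-hyperbolic with
respect to a finite generating set $A$. Let $R$ consist of all relations $u=v$ over
$A$ which hold in $M$ and have $|u|,|v|\le3\delta+1$. Then
$\langle A\mid R\rangle$ is a finite presentation for $M$, and its Dehn function is
at most $n^2+n$.
\end{theorem}

\begin{proof}
The set $R$ is finite because $A$ is. A move in the Cayley graph exchanges two
parallel paths starting at some vertex $m$. Their labels $u'$ and $v'$ satisfy
$mu'=mv'$ in $M$, so $u'=v'$ in $M$ by left cancellativity. Thus each move acts on
labels as one application of a relation from $R$.

Now suppose that $u,v\in A^*$ are equal in $M$ and that $|u|+|v|\le n$. Then they
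label parallel paths starting at $1$. By Theorem~\ref{thm_graph}, at most $n^2+n$
applications of relations from $R$ transform $u$ into $v$. This proves both
assertions.
\end{proof}

\begin{corollary}\label{cor_np}
Every left cancellative, strongly hyperbolic monoid has word problem in $\np$.
\end{corollary}

\begin{proof}
An equality between words of total length $n$ is certified by a derivation with at
most $n^2+n$ steps. Each step changes the length by at most $3\delta+1$, so the
derivation has polynomial size and can be checked in polynomial time.
\end{proof}

We note that this section has used only condition \eqref{eq_p}, and only for
triangles whose middle side has length at most $\delta$. We do not know whether the
full strength of the three conditions forces the Dehn function to be linear, as it
does for groups.

\section{Applications to Green's Relations}\label{sec_greens}

Green's pre-orders on a monoid $M$ are given by $v\le_\gr u$ if $v\in uM$, by
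$v\le_\gl u$ if $v\in Mu$, and by $v\le_\gj u$ if $v\in MuM$. The associated
equivalence relations are $\gr$, $\gl$ and $\gj$, and $u\mathrel{\gd}v$ means that
$u\mathrel{\gl}w\mathrel{\gr}v$ for some $w$. In view of Corollary~\ref{cor_np},
deciding these relations comes down to bounding the lengths of the multipliers
involved.

Throughout this section $M$ is left cancellative and strongly $\delta$-hyperbolic
with respect to a finite generating set. We also assume that it has \textit{bounded
indegree}, meaning that there is a uniform bound on the number of edges entering a
vertex of its Cayley graph; this is automatic if $M$ is cancellative. Fix $\beta$
such that every in-ball and out-ball of radius $\delta$ about a single vertex has
at most $\beta$ elements, and write $\|m\|=d(1,m)$.

We shall use two consequences of left cancellativity. First, $d(x,xy)=\|y\|$ for
all $x,y\in M$. Second, $xy=1$ implies $xyx=x$ and so $yx=1$. Hence every factor of
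a unit is a unit.

The following count is essentially that of \cite[Lemma~3.1]{GK14}.

\begin{lemma}\label{lem_onesided}
If $v=au$ or $v=ua$ in $M$, then $\|a\|<\beta(\|u\|+\|v\|+2)$.
\end{lemma}

\begin{proof}
There is a geodesic triangle with sides of lengths $\|a\|$, $\|u\|$ and $\|v\|$, in
some order. By thinness, the $\|a\|+1$ vertices of the side of length $\|a\|$ are
covered by $\|u\|+\|v\|+2$ balls, each with at most $\beta$ elements.
\end{proof}

\begin{lemma}\label{lem_twosided}
There is a constant $K$ such that, whenever $v\in MuM$, there are $a,b\in M$ with
$v=aub$ and $\|a\|,\|b\|\le K(\|u\|+\|v\|+1)$. If the equation $v=aub$ has a
solution in units, then it has one in units satisfying this bound.
\end{lemma}

\begin{proof}
Choose a solution, in units if possible, and subject to this with $\|b\|$ least.
Take geodesics $p$ from $1$ to $a$, $h$ from $a$ to $au$, $q$ from $au$ to $v$, $g$
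from $1$ to $au$, and $r$ from $1$ to $v$. Condition \eqref{eq_q} for $(g,q,r)$ and
condition \eqref{eq_r} for $(p,h,g)$ give
\begin{equation}\label{eq_cover}
q\ \subseteq\ \inball_\delta(r)\ \cup\
\outball_\delta\bigl(\inball_\delta(h)\bigr)\ \cup\ \outball_{2\delta}(p).
\end{equation}

Let $x$ be a vertex of $q$ in the last of these sets. Then we may write $x=a_1t$,
where $a=a_1a_2$ and $\|t\|\le2\delta$. Cutting the label of $q$ at $x$ gives
$b=b_1b_2$ with $x=aub_1$, and cancelling $a_1$ yields $t=a_2ub_1$. Suppose that a
later vertex of $q$ gives the same element $t$, with factorisations $a=a_1'a_2'$
and $b=b_1'b_2'$. Then
\[
v=a_1'tb_2'=(a_1'a_2)\,u\,(b_1b_2')\qquad\text{and}\qquad\|b_1b_2'\|<|q|=\|b\|.
\]
The new multipliers are units if $a$ and $b$ are, so this contradicts our choice.
There are at most $\beta^2$ possibilities for $t$, and hence at most $\beta^2$ such
vertices $x$. Counting vertices in \eqref{eq_cover} now gives
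\[
\|b\|<\beta(\|v\|+1)+\beta^2(\|u\|+1)+\beta^2.
\]
Finally, Lemma~\ref{lem_onesided} gives $\|au\|<\beta(\|b\|+\|v\|+2)$ and
$\|a\|<\beta(\|u\|+\|au\|+2)$, so $\|a\|$ also has a bound of the required form.
\end{proof}

\begin{theorem}\label{thm_greens}
For a left cancellative, strongly hyperbolic monoid of bounded indegree, the
pre-orders $\le_\gr$, $\le_\gl$ and $\le_\gj$, and hence the relations $\gr$, $\gl$
and $\gj$, lie in $\np$. For a cancellative, strongly hyperbolic monoid, so does
$\gd$.
\end{theorem}

\begin{proof}
Given words for $u$ and $v$, guess multipliers within the linear bounds of
Lemmas~\ref{lem_onesided} and~\ref{lem_twosided}, and verify the equation $v=ua$,
$v=au$ or $v=aub$ using Corollary~\ref{cor_np}.

Now suppose the monoid is cancellative. If $w=au$ and $u=a'w$ then $a'a=1$, so $a$
is a unit. Thus $u\mathrel{\gl}w$ exactly when $w=au$ for some unit $a$, and dually
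for $\gr$. Hence $u\mathrel{\gd}v$ exactly when $v=aub$ for some units $a$ and $b$.
A word represents a unit exactly when each of its letters does. By
Lemma~\ref{lem_twosided}, we may therefore use the procedure for $\le_\gj$,
guessing only words in those generators which are units.
\end{proof}

\end{document}
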